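# The relative Calabi–Yau structure on microlocalization, by Poincaré duality on the base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuo and Li proved that the left adjoint of microlocalization along a compact subanalytic Legendrian in the cosphere bundle of an oriented manifold carries a canonical strong relative Calabi–Yau structure. We give a short proof, with the same hypotheses and coefficients. Locally on the base, microsheaves are sheaves modulo constant sheaves. So relative Hochschild homology is locally the unit with trivial circle action, and the fundamental class of the base defines a negative cyclic class. Its nondegeneracy reduces to two rank-one computations on the star of a simplex.

## 1. Introduction

Fix a compactly generated rigid symmetric monoidal stable ∞-category $\mathcal V$ with unit $\mathbf 1$. Sheaves and chains $C_*(-)$ have coefficients in $\mathcal V$.

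Let $M$ be a real analytic $n$-manifold with cosphere bundle $\pi:S^*M\to M$. An orientation of $M$ over $\mathcal V$ gives compatible fundamental classes
$$[M]:\mathbf 1[n]\to C_*(M,M\setminus Z),\qquad Z\subset M\text{ compact},$$
which are equivalences when $Z$ is a point.

Let $\Lambda\subset S^*M$ be a compact subanalytic Legendrian, possibly singular, and let $Z\supset\pi(\Lambda)$ be compact. Put
$$A=\{F\in \mathrm{Sh}_\Lambda(M):\operatorname{supp}F\subset Z\},\qquad B=\mu\mathrm{sh}_\Lambda(\Lambda).$$
Let $f:B\to A$ be the left adjoint of microlocalization $m:A\to B$.

If $M$ is connected, as in [KL], then $A$ is the category $\mathrm{Sh}_\Lambda(M)_0$ of all compactly supported sheaves once $Z$ is large. It suffices that $Z$ contain the relatively compact components of $M\setminus\pi(\Lambda)$.

**Theorem** (Kuo–Li [KL, Theorem 1.1]). *Let $M$ be oriented.*

**(a)** *The categories $A$ and $B$ are smooth. The orientation determines a strong relative smooth Calabi–Yau structure $\phi_\Lambda$ of dimension $n$ on $f$. Its boundary $\partial\phi_\Lambda$ is a strong smooth Calabi–Yau structure of dimension $n-1$ on $B$.*

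**(b)** *Let $J_0,J_1\subset J$ be open intervals. Let $\Lambda\subset S^*(M\times J)$ be a closed subanalytic Legendrian that lies over $Z\times J$ and equals $\Lambda_i\times J_i$ over $M\times J_i$. Form the pair $(A,B)$ for $\Lambda$ with supports in $Z\times J$. Then the left adjoints of the two restriction functors send $\phi_{\Lambda_0}$ and $\phi_{\Lambda_1}$ to the same negative cyclic class. In particular, if the restrictions are equivalences, then the resulting equivalence between the pairs for $\Lambda_0$ and $\Lambda_1$ preserves both Calabi–Yau structures.*

For a Legendrian deformation these restrictions are equivalences ([Zho, Theorem 3.1], [NS, Theorem 9.14]), and this is how [KL] identifies the categories at the two ends. So (b) is the statement that the structures are canonical under Legendrian deformations.

### Previous work

Brav and Dyckerhoff [BD] introduced relative Calabi–Yau structures and constructed them on local systems from the fundamental class. Shende and Takeda [ST] treated microsheaves by a local-to-global formalism, arborealization, and computations on arboreal models. That approach left open whether the result depends on the arborealization.

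The only proof of the full theorem that I know is that of Kuo and Li. For nondegeneracy it uses quantized contact isotopies, the doubling functor and Sabloff duality from [KL1], and the Künneth and duality theorems of [KL2]. For the circle action it builds explicit cyclic objects from Hamiltonian push-offs of the diagonal and analyses them by gapped deformation arguments.

More recently, Christ and Lampetti [ChL] constructed a relative Calabi–Yau structure on all constructible sheaves for a conically smooth stratification of a compact manifold, over a field. They use lax gluing of Calabi–Yau cubes. Their source category is an abstract colimit, and their theorem does not concern general Legendrians.

### What is new

The contribution here is the proof, which uses none of those tools and no result of [KL], [KL1] or [KL2]. It has three steps.

1. Over the star of a simplex, microlocalization is the Verdier quotient by constant sheaves (§3). No genericity of the front is needed.
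2. Hence there is a unique natural equivariant map from chains on the base to relative Hochschild homology that is compatible with augmentations (§4). This gives the class, its circle invariance and part (b) at once.
3. Nondegeneracy follows from a statement about the face poset of a triangulation in which $\Lambda$ does not appear (§§5–6).

Several ideas are borrowed. For finite front projections, versions of step 1 are known; see [Gui, Lemma 10.2.5], [Nad, §3.4] and [CaL, §3]. Assembling local Hochschild classes is the method of [BD] and [ST]. Checking duality simplex by simplex follows Ranicki [Ran], and the cap product form of nondegeneracy is Van den Bergh duality [VdB].

Part (a) contains the equivalence $\mathrm{Id}_A^![n]\simeq\operatorname{cofib}(fm\to \mathrm{Id}_A)$. This cofibre is the wrap-once functor by [KL1], so one also recovers [KL, Theorem 1.7]. The acceleration map out of $\Gamma(\Lambda,\mathbf 1)$ in [KL, Theorem 1.9] is Kuo and Li's route to circle invariance. It is neither needed nor reproved here, and I do not compare $\phi_\Lambda$ with their class.

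## 2. Standard inputs

### 2.1. Traces and cap products

In this subsection categories are compactly generated and $\mathcal V$-linear. We write $\operatorname{Hom}$ for $\mathcal V$-valued morphisms and $\operatorname{End}(A)$ for the category of linear colimit-preserving endofunctors.

A *morphism* $f:B\to A$ is a linear functor with a colimit-preserving right adjoint $f^r$. It induces an adjunction $f_!\dashv f^*$ on endofunctors, where $f_!K'=fK'f^r$ and $f^*K=f^rKf$.

We use the following properties of traces [HSS, §2]. The functor $\operatorname{Tr}:\operatorname{End}(A)\to\mathcal V$ is linear, colimit-preserving and cyclic. It is functorial in pairs: a morphism $f$ and a map $f_!K'\to K$ induce $\operatorname{Tr}K'\to\operatorname{Tr}K$. The object $\mathrm{HH}(A)=\operatorname{Tr}\mathrm{Id}_A$ has a natural circle action, which is trivial on $\mathrm{HH}(\mathcal V)=\mathbf 1$.

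For a morphism $f:B\to A$ and $K\in\operatorname{End}(A)$, put
$$S=\operatorname{cofib}(ff^r\to\mathrm{Id}_A),\qquad \mathrm{HH}(f)=\operatorname{cofib}(\mathrm{HH}(B)\to\mathrm{HH}(A)),$$
$$\mathrm{HH}(f;K)=\operatorname{cofib}(\operatorname{Tr}f^*K\to\operatorname{Tr}K)\simeq\operatorname{Tr}(KS).$$

We recall the definitions of [BD]. The category $A$ is *smooth* if $\mathrm{Id}_A$ is compact. In that case $\mathrm{Id}_A^!$ is defined by $\operatorname{Hom}(\mathrm{Id}_A,K)\simeq\operatorname{Tr}(K\,\mathrm{Id}_A^!)$.

Let $A$ and $B$ be smooth and let $\phi:\mathbf 1[n]\to\mathrm{HH}(f)$ be a class. Its boundary $\partial\phi$ gives a map $\mathrm{Id}_B^![n]\to\mathrm{Id}_B[1]$, and is *nondegenerate* if this map is an equivalence. The class $\phi$ gives a square
$$\begin{array}{ccc}\mathrm{Id}_A^![n]&\to&f_!\mathrm{Id}_B^![n]\\ \downarrow&&\downarrow\\ S&\to&f_!\mathrm{Id}_B[1],\end{array}\tag{1}$$
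and is *nondegenerate* if both vertical maps, and hence the map of cofibres, are equivalences. A *strong* Calabi–Yau structure is a nondegenerate class lifted to homotopy fixed points. Such a lift is an equivariant map whose source has the trivial circle action.

Cap products are defined without smoothness. A map $\theta:\mathrm{Id}_A\to K$ induces $\mathrm{HH}(f)\to\mathrm{HH}(f;K)$; let $\beta(\theta)$ be the image of $\phi$. A map $\theta':\mathrm{Id}_B\to K'$ induces $\mathrm{HH}(B)\to\operatorname{Tr}K'$; let $\gamma(\theta')$ be the image of $\partial\phi$. For $K'=f^*K$ we get a map of fibre sequences, which defines $\alpha$:
$$\begin{array}{ccccc}\operatorname{Hom}(S,K)[n]&\to&\operatorname{Hom}(\mathrm{Id}_A,K)[n]&\to&\operatorname{Hom}(\mathrm{Id}_B,f^*K)[n]\\ \downarrow\alpha&&\downarrow\beta&&\downarrow\gamma\\ \operatorname{Tr}K&\to&\mathrm{HH}(f;K)&\to&(\operatorname{Tr}f^*K)[1].\end{array}\tag{2}$$

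**Lemma 1.** *Suppose that $\beta$ is an equivalence for all $K\in\operatorname{End}(A)$ and that $\gamma$ is an equivalence for all $K'\in\operatorname{End}(B)$. Then $A$ and $B$ are smooth, and $\phi$ and $\partial\phi$ are nondegenerate.*

*Proof.* The targets of $\beta$ and $\gamma$ preserve colimits in $K$ and $K'$, so both identity functors are compact. The right square of (2) is then $\operatorname{Tr}(K\circ-)$ applied to (1). Likewise $\gamma$ is $\operatorname{Tr}(K'\circ-)$ applied to $\mathrm{Id}_B^![n]\to\mathrm{Id}_B[1]$. These functors jointly detect equivalences, because the trace pairing makes $\operatorname{End}(A)=A\otimes A^\vee$ self-dual, and similarly for $B$. ∎

### 2.2. Sheaves

Let $X$ be a real analytic manifold. The sheaf of stable categories $\mu\mathrm{sh}$ on $S^*X$ is the sheafification of
$$\Omega\mapsto\mathrm{Sh}(X)/\{F:SS^\infty(F)\cap\Omega=\varnothing\}.$$
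Put $\mathcal M=\pi_*\mu\mathrm{sh}$. Microlocalization is a map $m:\mathrm{Sh}\to\mathcal M$ of sheaves of categories on $X$. The support of $mF$ is $SS^\infty(F)$, so $m$ kills constant sheaves.

For a closed subanalytic Legendrian $\Lambda\subset S^*X$ and an open $U\subset X$, put
$$\mathcal A(U)=\mathrm{Sh}_\Lambda(U),\qquad\mathcal B(U)=\mu\mathrm{sh}_\Lambda(S^*U)\subset\mathcal M(U).$$

We use the following foundational facts. For the extension of [KS] to coefficients in $\mathcal V$, which is also the framework of [KL], see [RS] and [JT, §2].

**(S1) Adjoints** ([KS, Exercise V.7], [Nad, §3], [GPS]). Sheaves with microsupport in a given closed set are closed under limits and colimits. The categories $\mathcal A(U)$ and $\mathcal B(U)$ are compactly generated. Their restriction functors and $m:\mathcal A(U)\to\mathcal B(U)$ preserve limits and colimits. Hence the left adjoints of these functors are morphisms in the sense of §2.1.

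**(S2) Sato's triangle** ([KS, Theorems 4.3.2 and 6.1.2]). The Hom sheaf of $\mu\mathrm{sh}$ is $\mu hom$. With $q_1,q_2$ the projections of $X\times X$ and $\Delta$ the diagonal, there is a natural fibre sequence
$$\Delta^*\mathcal Hom(q_1^*F,q_2^*G)\to\mathcal Hom(F,G)\to\pi_*\mathcal Hom(mF,mG).$$

**(S3) Cut-off** ([KS, Proposition 5.2.3], for a thin cone in a chart). Let $\Omega$ be a neighbourhood of $p\in S^*_xX$ and let $F$ be a sheaf. Near $x$ there is a map $F'\to F$ such that $SS^\infty(F')\subset\Omega$ and $mF'\to mF$ is an equivalence near $p$.

**(S4) Triangulations** ([KS, §§8.2–8.4]). There is a locally finite triangulation of $X$ such that, for every $U$, every object of $\mathcal A(U)$ is locally constant along the open simplices. We call it *adapted*. Its subdivisions are also adapted.

**(S5) Constructible sheaves** ([KS, §8.1], [Lur, Theorems A.6.10 and A.9.3], [CJ, §3]). Let $P$ be the face poset of a triangulation, and let $s:X\to P$ send a point to its open simplex. Then $s^*$ identifies functors on $P$ with sheaves that are locally constant along open simplices. The same holds for an open star $U_\sigma=s^{-1}(P_{\ge\sigma})$. The coefficients may be any compactly generated ∞-category. In particular, in a larger universe, this applies to sheaves of categories.

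## 3. Microsheaves are locally sheaves modulo constants

Write $\mathrm{Sh}_x$ and $\mathcal M_x$ for the stalks at $x\in X$. Write $\hom$ for mapping spectra and $\underline v$ for the constant sheaf with value $v$.

**Lemma 2.**

1. *If $\Gamma(V,G)=0$ for a basis of neighbourhoods $V$ of $x$, then $\hom_{\mathrm{Sh}_x}(F,G)\simeq\hom_{\mathcal M_x}(mF,mG)$ for all $F$.*
2. *The functor $m:\mathrm{Sh}_x\to\mathcal M_x$ is essentially surjective.*

*Proof.* By smooth base change, the sections of $\mathcal Hom(q_1^*F,q_2^*G)$ on $U\times V$ are the maps $F|_U\to\underline{\Gamma(V,G)}$. So the stalk of (S2) is a fibre sequence
$$\operatorname*{colim}_{V\ni x}\hom_{\mathrm{Sh}_x}\big(F,\underline{\Gamma(V,G)}\big)\to\hom_{\mathrm{Sh}_x}(F,G)\to\hom_{\mathcal M_x}(mF,mG).\tag{3}$$
This proves the first assertion. For the second, let $\mathcal D\subset\mathcal M_x$ be the full subcategory of objects equivalent to some $mF$.

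*Step 1: $\mathcal D$ is a stable subcategory.* For a ball $V$ around $x$, let $G_V\in\mathrm{Sh}_x$ be the cofibre of $\underline{\Gamma(V,G)}\to G$. Then $mG_V\simeq mG$ and $\Gamma(V,G_V)=0$.

Apply (3) to $G_V$ and take the colimit over $V$. The first term becomes a colimit over pairs $V'\subset V$. It vanishes, because the pairs with $V'=V$ are cofinal. Thus
$$\hom_{\mathcal M_x}(mF,mG)\simeq\operatorname*{colim}_V\hom_{\mathrm{Sh}_x}(F,G_V).$$
Every map in $\mathcal D$ therefore comes from a map of sheaves, and its cofibre lies in $\mathcal D$.

*Step 2: every $b\in\mathcal M_x$ is a retract of an object of $\mathcal D$.* Let $\Sigma=S_x^*X$ and $p\in\Sigma$. On some neighbourhood $\Omega$ of $p$ we have $b\simeq mF$. Choose $F'\to F$ as in (S3). The support of $mF'$ is closed and lies in $\Omega$. So the map $mF'\to b$ on $\Omega$ extends by zero to a map in $\mathcal M_x$, which is invertible near $p$.

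By compactness of $\Sigma$, a finite sum of such maps gives a map $b'\to b$, with $b'\in\mathcal D$, that has a section near each point of $\Sigma$. The map from $b$ to its cofibre is then null near each point of $\Sigma$. Iterating gives a sequence
$$b=b_0\to b_1\to b_2\to\cdots$$
of maps that have fibres in $\mathcal D$ and are null near each point of $\Sigma$.

The sheaf $\operatorname{colim}_k\mathcal Hom(b,b_k)|_\Sigma$ has zero stalks, so it is zero. Sections over the compact space $\Sigma$ commute with filtered colimits, so proper base change gives $\operatorname{colim}_k\hom_{\mathcal M_x}(b,b_k)=0$. Hence $b\to b_k$ is null for some $k$. Then $b$ is a retract of its fibre, which lies in $\mathcal D$ by Step 1.

*Step 3: $\mathcal D=\mathcal M_x$.* We combine a standard trick (compare [Tho]) with the Eilenberg swindle. If $b\oplus b'\in\mathcal D$, then the cofibre $b\oplus b[1]$ of $0\oplus\mathrm{id}_{b'}$ lies in $\mathcal D$. By Step 2, $b\oplus b[1]\in\mathcal D$ for every $b$.

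By (S1), the functor $F\mapsto\bigoplus_{\mathbb N}F$ induces an endofunctor $\Phi$ of $\mu\mathrm{sh}$ with $\Phi\simeq\mathrm{Id}\oplus\Phi$. The object $w=\Phi b\oplus\Phi b[1]$ lies in $\mathcal D$, and $b\oplus w\simeq w$. So $b=\operatorname{cofib}(w\to b\oplus w)$ lies in $\mathcal D$. ∎

Fix an adapted triangulation with face poset $P$. For $\sigma\in P$, put
$$A_\sigma=\operatorname{Fun}(P_{\ge\sigma},\mathcal V),\qquad B_\sigma=A_\sigma/c(\mathcal V),$$
where $c:\mathcal V\to A_\sigma$ is the fully faithful inclusion of constant functors. Its left adjoint $c^l$ is the colimit, and its right adjoint $c^r$ is evaluation at $\sigma$. The Verdier quotient $B_\sigma$ is therefore equivalent to the right orthogonal $\{G:G(\sigma)=0\}$ of the constants. By (S4) and (S5), $\mathcal A(U_\sigma)\subset A_\sigma$.

**Proposition 3.** *Microlocalization induces an equivalence $\mathcal A(U_\sigma)/c(\mathcal V)\simeq\mathcal B(U_\sigma)$. The resulting functors $\mathcal A(U_\sigma)\to A_\sigma$ and $\mathcal B(U_\sigma)\to B_\sigma$ are natural in $\sigma$, are fully faithful, and preserve limits and colimits.*

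*Proof.* Restriction makes $\sigma\mapsto B_\sigma$ a functor $B_\bullet$ on $P$. The functors $m:B_\sigma\to\mathcal M(U_\sigma)$ give a map $s^*B_\bullet\to\mathcal M$ of sheaves of categories. At a point $x$ of the open simplex $\tau$, its stalk is $B_\tau\to\mathcal M_x$.

Shrinking $U_\tau$ linearly towards $x$ gives a basis of neighbourhoods $V$ of $x$, each stratified-homeomorphic to $U_\tau$. By (S5), $A_\tau$ is thus the full subcategory of constructible germs in $\mathrm{Sh}_x$, and $\Gamma(V,G)=G(\tau)$ for $G\in A_\tau$.

Lemma 2(1), applied to those $G$ with $G(\tau)=0$, shows that $B_\tau\to\mathcal M_x$ is fully faithful. Its image contains every germ supported on $\Lambda$. Indeed, such a germ is some $mF$ by Lemma 2(2). Then $SS^\infty(F)\subset\Lambda$ near $x$, so $F$ is constructible near $x$.

A map of sheaves of categories on $X$ that is fully faithful on stalks is fully faithful, and its image can be tested on stalks. Hence $B_\sigma=(s^*B_\bullet)(U_\sigma)$ is a full subcategory of $\mathcal M(U_\sigma)$ containing $\mathcal B(U_\sigma)$. For $F\in A_\sigma$, we have $mF\in\mathcal B(U_\sigma)$ exactly when $F\in\mathcal A(U_\sigma)$. So the inclusion $\mathcal B(U_\sigma)\subset B_\sigma$ is
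$$\{G\in\mathcal A(U_\sigma):G(\sigma)=0\}\subset\{G\in A_\sigma:G(\sigma)=0\}.$$
The left side is $\mathcal A(U_\sigma)/c(\mathcal V)$. Closure under limits and colimits follows from (S1). ∎

## 4. The class and its invariance

Let $H(U)$ be the relative Hochschild homology of $m^l:\mathcal B(U)\to\mathcal A(U)$. Left adjoints of restrictions make $H$ a covariant functor from open subsets of $X$ to objects of $\mathcal V$ with circle action.

The constant sheaf functor $c$ satisfies $mc=0$. Passing to left adjoints gives a natural map of arrows from $(\mathcal B(U)\to\mathcal A(U))$ to $(0\to\mathcal V)$. It induces a natural equivariant map
$$\varepsilon:H(U)\to\mathrm{HH}(\mathcal V)=\mathbf 1.$$

**Proposition 4.** *Give $C_*(U)$ the trivial circle action. Up to contractible choice, there is a unique natural equivariant map $a:C_*(U)\to H(U)$ together with a natural equivariant homotopy from $\varepsilon a$ to the augmentation $C_*(U)\to\mathbf 1$.*

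*Proof.* Let $\mathcal U$ be the poset of all open stars of all adapted triangulations. It is a basis of the topology and consists of contractible sets.

For $U\in\mathcal U$, Proposition 3 shows that $m^l$ and $c$ are fully faithful and that
$$m^lm\to\mathrm{Id}\to cc^l$$
is a cofibre sequence. By cyclicity, its trace is a cofibre sequence $\mathrm{HH}(\mathcal B(U))\to\mathrm{HH}(\mathcal A(U))\to\mathrm{HH}(\mathcal V)$. So $\varepsilon$ is an equivalence on $\mathcal U$.

The Seifert–van Kampen theorem [Lur, Theorem A.3.1] says that a space is the homotopy colimit of a poset of open subsets whenever, for each point, the subposet of members containing it is weakly contractible. For a basis these subposets are codirected. So $C_*$ is the left Kan extension of its restriction to $\mathcal U$.

Natural maps out of $C_*$ may therefore be computed on $\mathcal U$. It follows that composition with $\varepsilon$ is an equivalence $\operatorname{Map}(C_*,H)\to\operatorname{Map}(C_*,\mathbf 1)$ of spaces of natural equivariant maps. ∎

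Let $Z\supset\pi(\Lambda)$ be closed. The sheaves supported in $Z$ form a subcategory $\mathcal A_Z(U)\subset\mathcal A(U)$ closed under limits and colimits. Define $H_Z$ as $H$ was defined, using $\mathcal A_Z$ in place of $\mathcal A$. The left adjoint of the inclusion gives a natural map $H\to H_Z$.

Both $\mathcal A_Z$ and $\mathcal B$ vanish on $X\setminus Z$, so $H_Z(X\setminus Z)=0$. Thus $a$ induces an equivariant map
$$\bar a:C_*(X,X\setminus Z)\to H_Z(X).$$

**Definition.** In the setting of part (a), $\phi_\Lambda$ is the equivariant map
$$\mathbf 1[n]\xrightarrow{[M]}C_*(M,M\setminus Z)\xrightarrow{\bar a}H_Z(M)=\mathrm{HH}(f).$$

This class involves no choice of triangulation. For $Z\subset Z'$, the map $H_{Z'}(M)\to H_Z(M)$ sends one class to the other. So the class for $\mathrm{Sh}_\Lambda(M)_0$ does not depend on the choice of a large $Z$.

**Proof of part (b).** For open $U\subset M$, pullback along $U\times J_i\to U$ gives natural equivalences
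$$\mathcal A_{\Lambda_i}(U)\simeq\mathcal A_\Lambda(U\times J_i),\qquad\mathcal B_{\Lambda_i}(U)\simeq\mathcal B_\Lambda(U\times J_i).$$
These are the standard identifications that define the restriction functors in (b). The first is [KS, Proposition 5.4.5]. The second can be checked on stars, where it follows from the first: the proof of Proposition 3 applies verbatim to the strata $\sigma\times J_i$.

These equivalences preserve constant sheaves, so they commute with $\varepsilon$. By the uniqueness in Proposition 4, they identify $a$ for $\Lambda_i$ on $U$ with $a$ for $\Lambda$ on $U\times J_i$.

By naturality, the image of $\phi_{\Lambda_i}$ in $H_{Z\times J}(M\times J)$ is therefore the composite
$$\mathbf 1[n]\xrightarrow{[M]}C_*(M,M\setminus Z)\simeq C_*\big(M\times J,(M\setminus Z)\times J\big)\xrightarrow{\bar a}H_{Z\times J}(M\times J).$$
This does not depend on $i$. ∎

## 5. Duality on the face poset

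Let $P$ be the face poset of a triangulation of the oriented $n$-manifold $M$. The Legendrian plays no role in this section. Unlabelled limits and colimits are over $P^{op}$.

### 5.1. Poincaré duality

The nerve of $P$ is the barycentric subdivision of $M$. If $Q\subset P$ is upward or downward closed, then $\operatorname{colim}_{Q^{op}}\mathbf 1=C_*(s^{-1}Q)$. For such a $Q$, or for an interval $Q=[\sigma,\rho]$, write $v_Q:P^{op}\to\mathcal V$ for the functor that is constant with value $v$ on $Q$ and zero elsewhere.

Let $G:P^{op}\to\mathcal V$ vanish outside a finite subcomplex $Y$. A map $\mathbf 1_P\to G$ induces a map $C_*(M,M\setminus Y)\to\operatorname{colim}G$. Evaluating on $[M]$ gives a natural map, independent of $Y$,
$$\textstyle\int:(\lim G)[n]\to\operatorname{colim}G.$$

**Lemma 5.** *The map $\int$ is an equivalence for every finitely supported $G$. Moreover,*
$$\lim v_{[\sigma,\rho]}\simeq\begin{cases}v[\dim\sigma-n]&\text{if }\rho=\sigma,\\0&\text{if }\rho>\sigma.\end{cases}$$

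*Proof.* Suppose that $G$ is supported on a finite upward closed set $W$, and let $\sigma$ be minimal in $W$. The fibre of $G\to G(\sigma)_{P_{\ge\sigma}}$ is supported on $W\setminus\{\sigma\}$. By induction we may assume that $G=v_{P_{\ge\sigma}}$. Then $\int$ is
$$[M]\otimes v:\ v[n]\to C_*(M,M\setminus U_\sigma)\otimes v.$$
This is an equivalence, since $M\setminus U_\sigma$ is a deformation retract of $M\setminus\{x\}$ for $x$ in the open simplex $\sigma$.

Next, $\operatorname{colim}v_{[\sigma,\rho]}=C_*(\bar\rho,R)\otimes v$, where $R$ is the union of the faces of $\rho$ that do not contain $\sigma$. If $\rho=\sigma$, then $R$ is the boundary sphere. If $\rho>\sigma$, then $R$ is a cone with apex any vertex of $\rho$ outside $\sigma$. Now apply the first assertion. ∎

### 5.2. One star

Fix $\sigma$ and put $d=n-\dim\sigma$. For $\tau\ge\sigma$, restriction $A_\sigma\to A_\tau$ has a left adjoint $j_\tau$, which is extension by zero. Let $e:\mathcal V\to A_\sigma$ send $v$ to the functor with value $v[-d]$ at $\sigma$ and zero elsewhere. It is fully faithful.

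**Lemma 6.** *In $\operatorname{End}(A_\sigma)$ we have*
$$\lim_{\tau\ge\sigma}j_\tau j_\tau^r\simeq ec^r,\qquad\operatorname{cofib}\Big(\operatorname*{colim}_{\tau>\sigma}j_\tau j_\tau^r\to\mathrm{Id}\Big)\simeq ec^r[d].$$
*Moreover, $e$ is left adjoint to $c^l$.*

*Proof.* For $F\in A_\sigma$ and $\rho\ge\sigma$, the functor $\tau\mapsto(j_\tau j_\tau^rF)(\rho)$ is $F(\rho)_{[\sigma,\rho]}$. So Lemma 5 gives the first formula. The colimit of this functor over $\tau>\sigma$ is $F(\rho)$ if $\rho>\sigma$, and is zero if $\rho=\sigma$. This gives the second formula.

Finally, $F(\tau)=\operatorname{Hom}(j_\tau j_\tau^rc\mathbf 1,F)$ naturally in $\tau$. Since $P_{\ge\sigma}$ is finite and $\operatorname{Hom}(-,F)$ is exact,
$$c^lF=\operatorname*{colim}_{\tau\in P_{\ge\sigma}}F(\tau)=\operatorname{Hom}\Big(\lim_{\tau\ge\sigma}j_\tau j_\tau^rc\mathbf 1,F\Big)=\operatorname{Hom}(e\mathbf 1,F).\qquad∎$$

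We now have adjunctions $e\dashv c^l\dashv c\dashv c^r$. Identify $\operatorname{End}(\mathcal V)$ with $\mathcal V$. Full faithfulness of $e$ and $c$ gives $c^le=c^lc=c^rc=\mathbf 1$. For $T\in\operatorname{End}(A_\sigma)$, adjunction and cyclicity give
$$\operatorname{Hom}(cc^l,T)\simeq c^rTe\simeq\operatorname{Tr}(Tec^r),\tag{4}$$
$$\operatorname{Hom}(ec^r,T)\simeq c^lTc\simeq\operatorname{Tr}(Tcc^l).\tag{5}$$
In particular,
$$\operatorname{Hom}(cc^l,cc^l)\simeq\operatorname{Hom}(ec^r,ec^r)\simeq\operatorname{Hom}(ec^r,cc^l)\simeq\mathbf 1.\tag{6}$$

### 5.3. Local duality

From now on, regard $A_\bullet$ and $B_\bullet$ as diagrams on $P^{op}$, using the left adjoints $j$ of restriction. The quotient functors have fully faithful left adjoints $f_\sigma:B_\sigma\to A_\sigma$. They form a map of diagrams $f_\bullet$, and
$$S_\sigma=\operatorname{cofib}(f_\sigma f_\sigma^r\to\mathrm{Id})=cc^l.$$
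As in the proof of Proposition 4, $c^l$ induces an equivalence $\varepsilon:\mathrm{HH}(f_\sigma)\to\mathbf 1$, natural in $\sigma$. Its inverse is a class
$$u:\mathbf 1\to\lim\mathrm{HH}(f_\bullet).$$

A *bimodule* $K$ over $A_\bullet$ is a family $K_\sigma\in\operatorname{End}(A_\sigma)$ with coherent maps $j_!K_\tau\to K_\sigma$ for $\tau\ge\sigma$. Formally, it is a section of the cocartesian fibration classified by $\sigma\mapsto\operatorname{End}(A_\sigma)$. Bimodules over $B_\bullet$ are defined in the same way.

The families $\mathrm{Id}$ and $S$ are bimodules. Cofibres and the adjoint functors $f_!\dashv f^*$ are computed termwise. By functoriality of traces, $\operatorname{Tr}K$ is a functor $P^{op}\to\mathcal V$. Capping with $u$, exactly as in (2), gives a map of fibre sequences
$$\begin{array}{ccccc}\operatorname{Hom}(S,K)&\to&\operatorname{Hom}(\mathrm{Id}_{A_\bullet},K)&\to&\operatorname{Hom}(\mathrm{Id}_{B_\bullet},f^*K)\\ \downarrow\alpha_u&&\downarrow\beta_u&&\downarrow\gamma_u\\ \lim\operatorname{Tr}K&\to&\lim\mathrm{HH}(f_\bullet;K)&\to&(\lim\operatorname{Tr}f^*K)[1].\end{array}\tag{7}$$
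The map $\gamma_u$ is defined for every bimodule over $B_\bullet$. Note that $\alpha_u=\beta_u$ whenever $f^*K=0$.

**Proposition 7.** *The maps $\alpha_u$, $\beta_u$ and $\gamma_u$ are equivalences on finitely supported bimodules.*

*Proof.* For $T\in\operatorname{End}(A_\sigma)$ we use two test bimodules.

- $\operatorname{co}_\sigma T$ has value $j_\tau^*T$ at each $\tau\ge\sigma$ and is zero elsewhere. The functor $\operatorname{co}_\sigma$ is right adjoint to evaluation at $\sigma$.
- $\operatorname{sk}_\sigma T$ has value $T$ at $\sigma$ and is zero elsewhere. A map $K\to\operatorname{sk}_\sigma T$ is a map $\operatorname{cofib}(\operatorname{colim}_{\tau>\sigma}j_{\tau!}K_\tau\to K_\sigma)\to T$.

Each of these two families generates the finitely supported bimodules under fibres and cofibres. Indeed, let $K$ be supported on a finite upward closed set $W$, and let $\sigma\in W$ be minimal. The fibre of $K\to\operatorname{co}_\sigma K_\sigma$ and the cofibre of $\operatorname{sk}_\sigma K_\sigma\to K$ are both supported on $W\setminus\{\sigma\}$.

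We also use the following consequence of the Yoneda lemma.

> $(*)$ If $\operatorname{Hom}(D,D)\simeq\mathbf 1$, then a natural endomorphism of $\operatorname{Hom}(D,-)$ is multiplication by an element of the commutative ring $\pi_0\hom(\mathbf 1,\mathbf 1)$. It is therefore invertible once it is invertible at a single $T$ for which $\operatorname{Hom}(D,T)$ is a shift of $\mathbf 1$.

*The map $\alpha_u$.* Take $K=\operatorname{co}_\sigma T$. The source of $\alpha_u$ is $\operatorname{Hom}(cc^l,T)$. By Lemma 6 and (4), its target is
$$\lim_{\tau\ge\sigma}\operatorname{Tr}(Tj_\tau j_\tau^r)\simeq\operatorname{Tr}(Tec^r)\simeq\operatorname{Hom}(cc^l,T).$$
By (6) and $(*)$, it suffices to treat $T=cc^l$, where source and target are both $\mathbf 1$.

Apply $\alpha_u$ to the identity of $cc^l$ and take the component at $\sigma$. Since $f^*K=0$, the result is the image of $u_\sigma$ under the map
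$$\mathrm{HH}(f_\sigma)\to\mathrm{HH}(f_\sigma;cc^l)=\operatorname{Tr}(cc^l)=\mathbf 1$$
induced by $\mathrm{Id}\to cc^l$. This map is $\varepsilon$, and $\varepsilon u_\sigma=1$. So the scalar $\alpha_u$ has a left inverse and is a unit. Hence $\alpha_u$ is an equivalence for all finitely supported $K$.

*The map $\beta_u$.* Take $K=\operatorname{sk}_\sigma T$. By Lemma 6, the source of $\beta_u$ is $\operatorname{Hom}(ec^r[d],T)$. By Lemma 5 and (5), its target is
$$\operatorname{Tr}(Tcc^l)[-d]\simeq\operatorname{Hom}(ec^r[d],T).$$
By (6) and $(*)$, it again suffices to treat $T=cc^l$. Then $f^*K=0$, so $\beta_u=\alpha_u$ is an equivalence.

*The map $\gamma_u$.* By (7), it is an equivalence on $f^*K$ for every finitely supported $K$. Since each $f_\sigma$ is fully faithful, every finitely supported bimodule $K'$ over $B_\bullet$ has this form: $K'\simeq f^*f_!K'$. ∎

## 6. Proof of part (a)

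The class $\phi_\Lambda$ is equivariant by construction, and so is its boundary. It remains to verify the hypotheses of Lemma 1.

Choose an adapted triangulation of $M$ and a finite subcomplex $Y\supset Z$. By (S1) and Proposition 3, the restriction functors $A\to A_\sigma$ and $B\to B_\sigma$ preserve limits and colimits. Write $g_\sigma$ for both left adjoints. They form a cocone from $f_\bullet$ to $f$.

For $\sigma\notin Y$, the star $U_\sigma$ misses $Z$, so $g_\sigma=0$. Thus every endofunctor $K$ of $A$ or of $B$ gives a finitely supported bimodule $g^*K=(g_\sigma^rKg_\sigma)_\sigma$.

**Descent.** The stars cover $M$, and a nonempty intersection of stars is a star. Since $\mathcal A_Z$ and $\mathcal B$ are sheaves, Proposition 3 shows that the functors
$$A\to\lim_{\sigma\in P}A_\sigma,\qquad B\to\lim_{\sigma\in P}B_\sigma$$
are fully faithful. In either category we therefore have
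$$\operatorname{Hom}(F,G)\simeq\lim_{\sigma\in P}\operatorname{Hom}(g_\sigma^rF,g_\sigma^rG)\simeq\operatorname{Hom}(\operatorname{colim}g_\sigma g_\sigma^rF,G).$$
So $\operatorname{colim}g_\sigma g_\sigma^r\simeq\mathrm{Id}$. Applying $\operatorname{Hom}(-,K)$ and $\operatorname{Tr}(K\circ-)$ gives
$$\operatorname{Hom}(\mathrm{Id},K)\simeq\operatorname{Hom}(\mathrm{Id},g^*K),\qquad\operatorname{colim}\operatorname{Tr}g^*K\simeq\operatorname{Tr}K.\tag{8}$$

**The class in terms of $u$.** The map of arrows $g_\sigma$ factors, naturally in $\sigma$, as
$$f_\sigma\to\big(\mathcal B(U_\sigma)\to\mathcal A(U_\sigma)\big)\to\big(\mathcal B(U_\sigma)\to\mathcal A_Z(U_\sigma)\big)\to f.$$
The first map commutes with $\varepsilon$, so it sends $u_\sigma$ to $a:\mathbf 1=C_*(U_\sigma)\to H(U_\sigma)$. The third term is zero for $\sigma\notin Y$.

Now $C_*(M)$ is the colimit of the $C_*(U_\sigma)$ over all $\sigma$, and $C_*(M\setminus Y)$ is their colimit over $\sigma\notin Y$. By naturality of $a$, the class $\phi_\Lambda$ is thus the image of $[M]$ under the map
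$$C_*(M,M\setminus Y)\to\mathrm{HH}(f)$$
assembled from the maps $\mathbf 1\xrightarrow{u_\sigma}\mathrm{HH}(f_\sigma)\xrightarrow{g_\sigma}\mathrm{HH}(f)$.

**Conclusion.** For $\theta:\mathrm{Id}_A\to K$, functoriality of traces gives a commutative square, natural in $\sigma$ and $\theta$:
$$\begin{array}{ccc}\mathrm{HH}(f_\sigma)&\xrightarrow{\,g^*\theta\,}&\mathrm{HH}(f_\sigma;g_\sigma^*K)\\ \downarrow&&\downarrow\\ \mathrm{HH}(f)&\xrightarrow{\ \theta\ }&\mathrm{HH}(f;K).\end{array}$$
Both vertical maps factor compatibly through the third term of the factorization above, which vanishes outside $Y$. So the cap product $\beta$ with $\phi_\Lambda$ is the composite
$$\begin{aligned}\operatorname{Hom}(\mathrm{Id}_A,K)[n]&\to\operatorname{Hom}(\mathrm{Id}_{A_\bullet},g^*K)[n]\xrightarrow{\ \beta_u\ }\big(\lim\mathrm{HH}(f_\bullet;g^*K)\big)[n]\\&\xrightarrow{\ \int\ }\operatorname{colim}\mathrm{HH}(f_\bullet;g^*K)\to\mathrm{HH}(f;K).\end{aligned}$$
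The first and last maps are equivalences by (8), applied to $K$ and to $f^*K$. The second is an equivalence by Proposition 7, and the third by Lemma 5.

Taking boundaries, $\partial\phi_\Lambda$ is assembled in the same way from the classes $\partial u_\sigma$. So for $K'\in\operatorname{End}(B)$, the cap product $\gamma$ is the composite
$$\begin{aligned}\operatorname{Hom}(\mathrm{Id}_B,K')[n]&\to\operatorname{Hom}(\mathrm{Id}_{B_\bullet},g^*K')[n]\xrightarrow{\ \gamma_u\ }\big(\lim\operatorname{Tr}g^*K'\big)[n+1]\\&\xrightarrow{\ \int\ }\big(\operatorname{colim}\operatorname{Tr}g^*K'\big)[1]\to(\operatorname{Tr}K')[1].\end{aligned}$$
These four maps are equivalences for the same reasons.

By Lemma 1, $A$ and $B$ are smooth, and $\phi_\Lambda$ and $\partial\phi_\Lambda$ are nondegenerate. This proves the theorem. ∎

## References

- [BD] C. Brav, T. Dyckerhoff, *Relative Calabi–Yau structures*, Compos. Math. 155 (2019).
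- [CaL] R. Casals, W. Li, *Positive microlocal holonomies are globally regular*, arXiv:2409.07435.
- [ChL] M. Christ, E. Lampetti, *Lagrangian structures on the derived moduli of constructible sheaves*, arXiv:2603.04983.
- [CJ] D. Clausen, M. Ørsnes Jansen, *The reductive Borel–Serre compactification as a model for unstable algebraic K-theory*, arXiv:2108.01924.
- [GPS] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024).
- [Gui] S. Guillermou, *Sheaves and symplectic geometry of cotangent bundles*, Astérisque 440 (2023).
- [HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017).
- [JT] X. Jin, D. Treumann, *Brane structures in microlocal sheaf theory*, arXiv:1704.04291.
- [KL] C. Kuo, W. Li, *Relative Calabi–Yau structure on microlocalization*, arXiv:2408.04085.
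- [KL1] C. Kuo, W. Li, *Spherical adjunction and Serre functor from microlocalization*, arXiv:2210.06643.
- [KL2] C. Kuo, W. Li, *Duality and kernels in microlocal geometry*, arXiv:2405.15211.
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [Lur] J. Lurie, *Higher Algebra*, 2017.
- [Nad] D. Nadler, *Wrapped microlocal sheaves on pairs of pants*, arXiv:1604.00114.
- [NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.
- [Ran] A. Ranicki, *Algebraic L-theory and Topological Manifolds*, Cambridge University Press, 1992.
- [RS] M. Robalo, P. Schapira, *A lemma for microlocal sheaf theory in the ∞-categorical setting*, Publ. Res. Inst. Math. Sci. 54 (2018).
- [ST] V. Shende, A. Takeda, *Calabi–Yau structures on topological Fukaya categories*, arXiv:1605.02721.
- [Tho] R. W. Thomason, *The classification of triangulated subcategories*, Compos. Math. 105 (1997).
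- [VdB] M. Van den Bergh, *A relation between Hochschild homology and cohomology for Gorenstein rings*, Proc. Amer. Math. Soc. 126 (1998).
- [Zho] P. Zhou, *Sheaf quantization of Legendrian isotopy*, Compos. Math. 159 (2023).
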